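\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\usepackage{enumitem}
\usepackage{hyperref}

\newenvironment{items}
{\begin{enumerate}[topsep=3pt, itemsep=3pt, parsep=0pt, label=(\roman*)]}
{\end{enumerate}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theorembodyfont{\upshape}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}%
            {\nolinebreak $\Box$ \end{trivlist}}
\newcommand{\qed}{{\nolinebreak $\,\,\Box$}}
\newcommand{\tpdf}{\texorpdfstring}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Sym}{Sym}

\title{On the stability of regular algebras\\ of dimension at most four}
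\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\maketitle
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{\protect\numberline{}Introduction}

Behrend and Noohi \cite{BN} attach a Futaki function to each filtration of the generators of a graded algebra. They use it to single out the stable algebras, for which they construct moduli stacks. Behrend and Hwang \cite{BH} worked out this condition for quadratic regular algebras of dimension~3, in characteristic different from 2 and~3. They show that the algebra of a regular elliptic triple $(X,\sigma,L)$ is stable if and only if it is 3-stable, if and only if $\sigma$ preserves neither a line in $X$ nor a singular point of $X$. They also conjecture that the remaining algebras are semi-stable.

In this article we solve the corresponding problem for non-commutative projective 3-spaces. Let $A$ be a quantum polynomial algebra of dimension $d\leq4$, in any characteristic. We prove that every ideal in the test configuration generated by a filtration of $A_1$ is, in each degree, at least as large as its counterpart in the commutative polynomial ring. Hence $A$ is $q$-semi-stable for every $q$. We then determine when equality holds. It turns out that $A$ is stable if and only if it is 2-stable, and that at most five weight vectors have to be tested. The precise statements, and a plan of the proof, are in Section~\ref{sec:main}.

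For $d=3$ this proves the conjecture of \cite{BH}, and lowers the degree in their stability test from 3 to the smallest possible value,~2. Semi-stability in dimension~3 is also announced in the introduction of \cite{BN}, and is a topic of Hwang's thesis \cite{Hwang}, so the principal new case is $d=4$. There, we know of no earlier general result. The closest work is that of Fedorchuk \cite{Fed} and Fedorchuk and Isaev \cite{FI} on the stability of complete intersections. For quadrics, these are the Koszul duals of graded Clifford algebras.

The proof in \cite{BH} passes through the twisted coordinate ring of the cubic curve $X$. In dimension~4 the point scheme can be finite, and there is no classification to fall back on (see \cite{BILN} for the known families). We work instead with free resolutions and slopes of graded modules. Several classical ideas serve as models: Bogomolov's inequality \cite{Bog}, the monads of Horrocks \cite{Hor}, the cut at a fixed slope used in tilt stability \cite{BMT}, and the growth bounds of Macaulay and Green \cite{Green}. Slope stability of modules over quantum planes appears, for example, in \cite{Chan}. The versions of these tools that we need are proved below.

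We do not know whether our theorems hold for all quantum polynomial algebras of dimension $d\geq5$. In Section~\ref{sec:further} we prove that they hold for graded Clifford algebras of every dimension. We also show that, already in dimension~4, they fail for regular algebras with a different Hilbert series.

The ground field $\kk$ is algebraically closed, of arbitrary characteristic. Algebras are connected graded and generated by $V=A_1$. Modules are finitely generated graded left modules, unless stated otherwise. Homomorphisms have degree~0, and $M(j)_n=M_{n+j}$.

\section{Stability of quantum polynomial algebras}

We first fix notation for test configurations and specify our class of algebras. Then we state the main results and reduce them to three propositions.

\subsection{Stability}

Consider a filtration $V=W^{(0)}\supset W^{(1)}\supset\ldots$ which is eventually zero. Choose a basis $x_1,\ldots,x_d$ of $V$ and integers $\lambda_1\geq\ldots\geq\lambda_d\geq0$, the {\bf weights}, such that $W^{(p)}$ is spanned by the $x_i$ with $\lambda_i\geq p$. The filtration is {\em trivial }if all weights are equal. The test configuration which it generates is given by the subspaces
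$$J_n^{(p)}=\text{span of }\{x_{i_1}\ldots x_{i_n}\mid \lambda_{i_1}+\ldots+\lambda_{i_n}\geq p\}\subset A_n\,,\qquad p\in\mathbb{Z}\,.$$
Its weight function and its Futaki function are
$$w(n)=\sum_{p>0}\dim J_n^{(p)}\,,\qquad F(n)=\frac{w(n)}{n\dim A_n}\,.$$

\begin{defn}[\cite{BN}, \cite{BH}]
Let $q\geq2$. We say that $A$ is {\bf $q$-stable} if $F(q)>F(1)$ for all non-trivial filtrations, and {\bf $q$-semi-stable} if $F(q)\geq F(1)$ for all filtrations. It is {\bf stable} if it is $q$-stable for all large $q$.
\end{defn}

We call a filtration {\bf neutral} if $F(2)=F(1)$. Replacing the $\lambda_i$ by $u\lambda_i+v$, with $u>0$, only relabels the subspaces $J_n^{(p)}$, and does not affect the sign of $F(n)-F(1)$.

Let $s_n(p)$ be the number of {\em commutative }monomials of degree $n$ in $x_1,\ldots,x_d$ whose weight is at least $p$, and put
$$\eps_n(p)=\dim J_n^{(p)}-s_n(p)\,.$$
The average weight of the commutative monomials of degree $n$ is $\frac{n}{d}\sum\lambda_i=nF(1)$. So if $A$ has Hilbert series $(1-t)^{-d}$, then
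\begin{equation}\label{eq:futaki}
F(n)-F(1)=\frac{1}{n\dim A_n}\sum_p\eps_n(p)\,.
\end{equation}

\subsection{Quantum polynomial algebras}

\begin{defn}
A {\bf quantum polynomial algebra} of dimension $d$ is a quadratic algebra $A=T(V)/\langle R\rangle$ with Hilbert series $(1-t)^{-d}$, which is noetherian, Artin-Schelter regular of global dimension $d$, Auslander regular and Cohen-Macaulay.
\end{defn}

Every quadratic regular algebra of dimension~3 is of this kind (\cite{ATV}, and \cite{Lev}, Corollary~6.2). For $d=4$ this is the usual class of quantum projective 3-spaces, as in \cite{SV}. We use the following known facts.
\begin{items}
\item $A$ is a domain (\cite{Lev}, Theorem~4.8).
\item The opposite algebra of $A$ and the polynomial extension $A[z]$ are again quantum polynomial algebras (for the latter see \cite{Lev}, Theorems~3.6 and~5.10).
\item For every left or right module $M$, the Auslander and Cohen-Macaulay conditions give
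\begin{equation}\label{eq:CM}
\begin{gathered}
\GK\Ext^i(M,A)\leq d-i\quad\text{for all $i$}\,,\\
\Ext^i(M,A)=0\quad\text{for $i<d-\GK M$}\,.
\end{gathered}
\end{equation}
\end{items}

\subsection{The main theorems}\label{sec:main}

\begin{thm}[Semi-stability]\label{thm:ss}
Let $A$ be a quantum polynomial algebra of dimension $d\leq4$. For every filtration of $V$, and all $n$ and $p$,
$$\dim J_n^{(p)}\geq s_n(p)\,.$$
In particular, $A$ is $q$-semi-stable for every $q\geq2$. If $F(q)=F(1)$ for a single $q\geq2$, then $\dim J_n^{(p)}=s_n(p)$ for all $n$ and $p$, and $F$ is constant.
\end{thm}

The bound is sharp, because the polynomial ring attains it. An arbitrary test configuration contains the one generated by its degree~1 part, so the inequality $F(q)\geq F(1)$ holds for it as well.

\begin{thm}[Stability]\label{thm:st}
For a quantum polynomial algebra $A$ of dimension $d\leq4$, the following conditions are equivalent:
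\begin{items}
\item $A$ is stable,
\item $A$ is $q$-stable for all $q\geq2$,
\item $A$ is $q$-stable for at least one $q\geq2$,
\item every subspace $0\neq U\subsetneq V$ satisfies
$$\dim U^2+\dim(UV+VU)>(d+1)\dim U\,,$$
and, if $d=4$, no filtration with weights $(2,1,1,0)$ or $(3,2,1,0)$ is neutral.
\end{items}
\end{thm}

Condition (iv) involves only the space $R$ of quadratic relations. For the algebra of a regular elliptic triple in characteristic different from 2 and~3, it is therefore another form of the geometric condition of \cite{BH}. In dimension~4 it has the following consequence, proved in Section~\ref{sec:list}.

\begin{cor}\label{cor:generic}
Let $A$ be a quantum polynomial algebra of dimension~4. If $A$ has no non-zero normal element of degree~1, and no graded quotient algebra isomorphic to $\kk[z]$, then $A$ is stable.
\end{cor}

\subsubsection{Method of proof}

Given a basis of $V$, let $U_i$ be the span of $x_1,\ldots,x_i$. By an {\em index }of length $n$ we mean a sequence $I=(i_1,\ldots,i_n)$ with $d\geq i_1\geq\ldots\geq i_n\geq1$. Indices correspond to commutative monomials. We put
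$$U_I=U_{i_1}\ldots U_{i_n}\subset A_n\,,\qquad \lambda_I=\lambda_{i_1}+\ldots+\lambda_{i_n}\,.$$
Both theorems follow from the next three propositions. In each of them, $A$ is a quantum polynomial algebra of dimension $d\leq4$.

\begin{prop}[Ordered products]\label{prop:hall}
For every basis of $V$, and every set $\Sigma$ of indices of length $n$,
$$\dim\sum_{I\in\Sigma}U_I\geq\#\Sigma\,.$$
\end{prop}

By Rado's theorem \cite{Rado}, this amounts to saying that $A_n$ has a basis consisting of one element from each $U_I$. So it is a Poincar\'e-Birkhoff-Witt theorem, valid for every flag in $V$.

\begin{prop}[Equality]\label{prop:equal}
If $\eps_q$ vanishes identically for one $q\geq2$, then $\eps_n$ vanishes identically for all $n$.
\end{prop}

\begin{prop}[Reduction of weights]\label{prop:list}
If $V$ has a non-trivial neutral filtration, then it has one whose weights are $(1,\ldots,1,0,\ldots,0)$, or $(2,1,1,0)$, or $(3,2,1,0)$.
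\end{prop}

\paragraph{Proof of Theorems \ref{thm:ss} and \ref{thm:st}.}
The space $J_n^{(p)}$ contains $U_I$ whenever $\lambda_I\geq p$, and there are $s_n(p)$ such indices. So Proposition~\ref{prop:hall} gives
\begin{equation}\label{eq:pos}
\eps_n(p)\geq0\,.
\end{equation}
By (\ref{eq:futaki}), we have $F(n)\geq F(1)$, with equality only if $\eps_n$ vanishes identically. Together with Proposition~\ref{prop:equal}, this is Theorem~\ref{thm:ss}.

It follows that each of (i), (ii), (iii) in Theorem~\ref{thm:st} is equivalent to the absence of non-trivial neutral filtrations. For the filtration $V\supset U\supset0$ we have
$$F(2)=\frac{\dim U^2+\dim(UV+VU)}{d(d+1)}\,,\qquad F(1)=\frac{\dim U}{d}\,.$$
So the equivalence with (iv) follows from Proposition~\ref{prop:list}.\qed

\medskip
Proposition~\ref{prop:hall} is proved in Section~\ref{sec:est}, and the other two in Section~\ref{sec:eq}.

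\section{Estimates}\label{sec:est}

It suffices to prove Proposition~\ref{prop:hall} for $d=4$. Indeed, if $d<4$, we adjoin $4-d$ central variables to $A$ and list them last in the basis. So in this section $d=4$.

\subsection{Slopes}

Write the Hilbert series of a module $M$ as $(1-t)^{-4}\sum_jq_jt^j$. For a real polynomial $g$ of degree at most~2, define
$$\langle M,g\rangle=\sum_jq_j\,g(-j)\,.$$
This is additive in short exact sequences, and $\langle A(j),g\rangle=g(j)$. Taking $g(s)=1$ and $g(s)=s$ defines the integers $\rk M$ and $\deg M$. Expanding the Hilbert series at $t=1$ shows:
\begin{items}
\item $\rk M\geq0$, with equality if and only if $\GK M\leq3$;
\item if $\rk M=0$, then $\deg M\geq0$, with equality if and only if $\GK M\leq2$;
\item if $\GK M\leq2$ and $g''\geq0$, then $\langle M,g\rangle\geq0$;
\item if $\GK M\leq1$, then $\langle M,g\rangle=0$.
\end{items}
We call $M$ {\em torsion free }if it has no non-zero submodule of rank~0. As $A$ is a domain, every non-zero left ideal has rank~1. Hence free modules are torsion free, and a non-zero homogeneous element of a torsion free module generates a free module.

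For a real number $s$, put
$$h^0_s(M)=\max_{M'\subset M}(\deg M'-s\rk M')\,,\qquad
h^1_s(M)=\max_{M\twoheadrightarrow M''}(s\rk M''-\deg M'')\,.$$
Both numbers are non-negative, and $h^0_s(M)-h^1_s(M)=\deg M-s\rk M$. The first is non-increasing in $s$, and the second is non-decreasing. Directly from the definitions,
\begin{equation}\label{eq:sub}
\begin{aligned}
h_s^0(M)&\leq h_s^0(M')+h_s^0(M'')&&\text{if $0\to M'\to M\to M''$ is exact,}\\
h_s^1(M)&\leq h_s^1(M')+h_s^1(M'')&&\text{if $M'\to M\to M''\to0$ is exact.}
\end{aligned}
\end{equation}
We have $h^0_s(M)=\deg M$ if $\rk M=0$, and $h^0_s\big(A(j)\big)=(j-s)_+$, where $u_+=\max(u,0)$. Filtering $M$ by cyclic modules, we see from (\ref{eq:sub}) that the maxima above exist.

Let $M$ be torsion free of rank $r$. The least concave function on $[0,r]$ lying above all points $(\rk M',\deg M')$, for $M'\subset M$, runs from $(0,0)$ to $(r,\deg M)$. Let $\mu_i$ be its slope on $[i-1,i]$. We call $\mu_1\geq\ldots\geq\mu_r$ the {\bf slopes} of $M$. Then
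$$\deg M=\sum_i\mu_i\,,\qquad h^0_s(M)=\sum_i(\mu_i-s)_+\,,\qquad h^1_s(M)=\sum_i(s-\mu_i)_+\,.$$
The slopes of $\bigoplus A(j_i)$ are the $j_i$.

\begin{lem}\label{lem:rankone}
\begin{items}
\item If $L$ is torsion free of rank~1, and $\deg L\leq-j$, then $\dim L_j\leq1$.
\item Let $\phi:A(-j)^m\to M$ be injective in degree $j$, with $M$ torsion free. Then every submodule $L\subset\ker\phi$ of rank~1 has $\deg L\leq-j-1$.
\end{items}
\end{lem}
\begin{pf}
(i) Let $0\neq u\in L_j$. Then $L/Au$ has rank 0 and degree at most~0, so $\GK L/Au\leq2$. By (\ref{eq:CM}), $Au\cong A(-j)$ is a direct summand of $L$. The complement has rank~0, so it vanishes.

(ii) Some coordinate projection $\pi:L\to A(-j)$ is non-zero, hence injective. Suppose that $\deg L\geq-j$. Then the cokernel of $\pi$ has dimension at most~2. By (\ref{eq:CM}), every other coordinate factors through $\pi$, and so is a scalar multiple of $\pi$. Thus $L\subset Av$, for a non-zero $v$ of degree $j$. Since $M$ is torsion free and $\phi(L)=0$, we get $\phi(v)=0$, a contradiction.
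\end{pf}

\subsection{A Bogomolov inequality}

\begin{lem}\label{lem:bog}
Let $M$ be torsion free, with slopes $\mu_i$, and let $g$ be a quadratic polynomial with $g''=1$. Then $\langle M,g\rangle\leq\sum_ig(\mu_i)$.
\end{lem}
\begin{pf}
Write $M^\ast=\Hom(M,A)$ for the graded dual, and let $X$ be the cokernel of the dual of a free presentation of $M$. Then $M^\ast$ is a second syzygy of $X$, and there is the standard exact sequence
$$0\to\Ext^1(X,A)\to M\to M^{\ast\ast}\to\Ext^2(X,A)\to0\,.$$
By (\ref{eq:CM}), the left hand term has rank~0, so it vanishes, and $\GK M^{\ast\ast}/M\leq2$. Hence $h^0_s(M^{\ast\ast})=h^0_s(M)$ for all $s$, and $\langle M,g\rangle\leq\langle M^{\ast\ast},g\rangle$. Moreover, $Q=\Ext^1(M^\ast,A)=\Ext^3(X,A)$ has $\GK Q\leq1$.

Take a free resolution $G_\bullet$ of $M^\ast$, and let $Z=\ker(G_1^\ast\to G_2^\ast)$. We have an exact sequence
$$0\to M^{\ast\ast}\to G_0^\ast\to Z\to Q\to0\,.$$
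As $Z$ is a second syzygy and $d=4$, it has a free resolution $0\to H_2\to H_1\to H_0\to Z\to0$. Lift $G_0^\ast\to Z$ to $H_0$, put $H=H_1\oplus G_0^\ast$, and let $K$ be the kernel of the sum map $H\to H_0$. We obtain exact sequences
$$0\to K\to H\to H_0\to Q\to0\,,\qquad 0\to H_2\to K\to M^{\ast\ast}\to0\,.$$
By (\ref{eq:sub}), for all $s$,
\begin{equation}\label{eq:monad}
h^0_s(H)\leq h^0_s(H_2)+h^0_s(M)+h^0_s(H_0)\,.
\end{equation}

Choose $c$ smaller than all slopes of these four modules. For linear $g$ the lemma is an equality, so we may assume that $g(s)=\frac12(s-c)^2$. Then $g(\mu)=\int_c^\infty(\mu-s)_+\,ds$, for $\mu\geq c$. Integrating (\ref{eq:monad}) from $c$ to $\infty$ gives
$$\langle H,g\rangle\leq\langle H_2,g\rangle+\sum_ig(\mu_i)+\langle H_0,g\rangle\,.$$
Since $\langle Q,g\rangle=0$, the exact sequences show that $\langle H,g\rangle-\langle H_2,g\rangle-\langle H_0,g\rangle=\langle M^{\ast\ast},g\rangle$. The claim follows.
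\end{pf}

\subsection{The main dimension estimate}

Fix an integer $n$, and put
$$\beta=-n-1\,,\qquad g(s)=\tfrac12(s-\beta)(s-\beta+1)\,,\qquad\chi(M)=\langle M,g\rangle\,.$$
For integers $j\geq-n$, we have $g(j)=\dim A(j)_n-\dim A(j)_{n-1}$. We also need the two truncations
\begin{align*}
g_+(\mu)&=\tfrac12(\mu-\beta)_++\int_\beta^\infty(\mu-s)_+\,ds\,,\\
g_-(\mu)&=\tfrac12(\beta-1-\mu)_++\int_{-\infty}^{\beta-1}(s-\mu)_+\,ds\,.
\end{align*}
The function $g_+$ equals $g$ on $[\beta,\infty)$, and the function $g_-$ equals $g$ on $(-\infty,\beta-1]$. Both vanish elsewhere. Note that $g\leq g_-$ on $(-\infty,\beta]$, with equality at the integers.

\begin{prop}\label{prop:growth}
Let $G'\to G_0\to N$ be a complex, where $G_0\to N$ is surjective, and $G'$ and $G_0$ are free and generated in degrees $\leq n$. Let $\kappa_i$ be the slopes of $K=\ker(G'\to G_0)$. Then
$$\dim N_n-\dim N_{n-1}\leq\chi(G_0)-\chi(G')+\sum_ig_+(\kappa_i)\,.$$
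\end{prop}
\begin{pf}
Extend the complex to a free resolution
$$0\to G_4\to G_3\to G_2\to G_1\to G_0\to N\to0\,,\qquad G_1=G'\oplus G''\,,$$
with differential $\partial$. For a free module $G$, let $G^+$ be the submodule generated by the elements of degree $\leq n$, and let $G^-=G/G^+$. Both are free. The slopes of $G^+$ are larger than $\beta$, and those of $G^-$ are at most $\beta$. The $G_i^+$ form a subcomplex, and
\begin{equation}\label{eq:euler}
\dim N_n-\dim N_{n-1}=\chi(G_0)-\chi(G_1^+)+\chi(G_2^+)-\chi(G_3^+)+\chi(G_4^+)\,.
\end{equation}

Let $Z=\ker(G_2^+\to G_1^+)$. Among the submodules of $Z$ at which the maximum $h^0_\beta(Z)$ is attained, let $Y$ be maximal under inclusion. Then $h^1_\beta(Y)=0$, and $\deg-\beta\rk$ is negative on every non-zero submodule of $Z/Y$. In particular, $Z/Y$ is torsion free, and $h^0_\beta(Z/Y)=0$. Since $\deg-\beta\rk$ is non-negative on every quotient of $G_3^+$, the image of $G_3^+$ in $Z/Y$ vanishes. Thus $\partial G_3^+\subset Y$.

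{\em Step 1.} We claim that
\begin{equation}\label{eq:step1}
\chi(Y)\leq\chi(G_3^+)-\chi(G_4^+)\,.
\end{equation}
We have $Y\subset\partial G_3$, because the resolution is exact. Let $\tilde Y\supset G_3^+$ be the preimage of $Y$ in $G_3$, and let $C=\tilde Y/G_3^+\subset G_3^-$. Then $C$ is torsion free, and its slopes $\gamma_i$ are at most $\beta$. The sequence
$$G_4^-\to C\to Y/\partial G_3^+\to0$$
is exact, and $h^1_s(Y)=0$ for $s\leq\beta$. So (\ref{eq:sub}) gives $h^1_s(C)\leq h^1_s(G_4^-)$, for all $s\leq\beta$. By Lemma~\ref{lem:bog} and the formula for $g_-$,
$$\chi(C)\leq\sum_ig(\gamma_i)\leq\sum_ig_-(\gamma_i)\leq\chi(G_4^-)\,.$$
As $Y=\tilde Y/G_4$, we have $\chi(Y)=\chi(G_3^+)+\chi(C)-\chi(G_4^+)-\chi(G_4^-)$. This proves (\ref{eq:step1}).

{\em Step 2.} Let $E=G_2^+/Y$. We claim that
\begin{equation}\label{eq:step2}
\chi(E)\leq\sum_ig_+(\kappa_i)+\chi(G''^+)\,.
\end{equation}
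With $Z'=\ker(G_1^+\to G_0)$, we have exact sequences
$$0\to Z/Y\to E\to Z'\,,\qquad 0\to K\to Z'\to G''^+\,.$$
So $E$ is torsion free, and $h^0_s(E)\leq h^0_s(K)+h^0_s(G''^+)$, for all $s\geq\beta$. The slopes $\nu_i$ of $E$ are at least $\beta$, because $E$ is a quotient of $G_2^+$. By Lemma~\ref{lem:bog}, $\chi(E)\leq\sum_ig_+(\nu_i)$. Now (\ref{eq:step2}) follows from the formula for $g_+$.

By (\ref{eq:step1}), the last three terms of (\ref{eq:euler}) add up to at most $\chi(E)$. Inserting (\ref{eq:step2}) and $\chi(G_1^+)=\chi(G')+\chi(G''^+)$ finishes the proof.
\end{pf}

\subsection{Planes and points}

Let $0\neq x\in V$, and let $P=A/Ax$, with generator $e$. Then $\rk P=0$, $\deg P=1$, and $\dim P_n=\binom{n+2}{2}$. If $Q\subset P$ has $\GK Q\leq2$, then the preimage of $Q$ in $A$ splits as $Ax\oplus Q$, by (\ref{eq:CM}), and hence $Q=0$. So every non-zero submodule of $P$ has degree~1, and every proper quotient of $P$ has degree~0.

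\begin{cor}\label{cor:plane}
Let $1\leq j\leq n$ and $0\neq m\in P_{n-j}$. If a subspace $T\subset P_{n-1}$ contains $A_{j-1}m$, then
$$\dim VT\geq\dim T+j+1\,.$$
In particular, $\dim Vm\geq3$, for every non-zero homogeneous $m\in P$.
\end{cor}
\begin{pf}
Put $k=n-j$. Map $G'=A(-1)\oplus A(-k)$ to $G_0=A$, using $x$ and a lift of $m$. The cokernel $P/Am$ has rank and degree~0. So the kernel has rank~1 and slope $-k-1>\beta$. We apply Proposition~\ref{prop:growth} to $N=P/(Am+AT)$, for which $N_{n-1}=P_{n-1}/T$ and $N_n=P_n/VT$. It gives
$$(n+1)-(\dim VT-\dim T)\leq g(0)-g(-1)-g(-k)+g(-k-1)=k\,.$$
This is the first claim. The second is the case $j=1$, $T=\kk m$.
\end{pf}

Now let $U\subset V$ be of dimension~3, and consider
\begin{equation}\label{eq:K}
0\to K_U\to A(-1)\otimes U\to A\to A/AU\to0\,.
\end{equation}
The module $A/AU$ is a proper quotient of $A/Ax$, for $0\neq x\in U$. So $K_U$ has rank~2 and degree $-3$. By Lemma~\ref{lem:rankone}\,(ii), its submodules of rank~1 have degree at most $-2$. Hence both slopes of $K_U$ equal $-\frac32$.

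\begin{cor}\label{cor:point}
We have $\dim(A/AU)_j\leq1$, for all $j$. For every $j\geq1$, there exists $\ell\in V$ such that
$$A_j=\ell A_{j-1}+U^j\,.$$
\end{cor}
The first statement is known from the theory of point modules; see \cite{SV}.
\begin{pf}
Let $N=A/AU$. Proposition~\ref{prop:growth}, with $n=2$, gives
$$\dim N_2-1\leq g(0)-3g(-1)+2g(-\tfrac32)=6-9+\tfrac{15}{4}<1\,.$$
So $\dim N_2\leq1$, and this holds for every $U$. Suppose that $N_{j-1}$ and $N_j$ have dimension~1. Then a generator of $N_{j-1}$ is annihilated by a 3-dimensional subspace $U'\subset V$. Hence $N_{j+1}$ is a quotient of $(A/AU')_2$, and the first claim follows by induction.

A general $\ell\in V$ therefore satisfies $\ell N_{i-1}=N_i$, for $1\leq i\leq j$. This means that $A_i=\ell A_{i-1}+A_{i-1}U$, and induction on $i$ gives $A_i=\ell A_{i-1}+U^i$.
\end{pf}

\subsection{Ordered products}

We take $x=x_1$ in the definition of $P$.

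\begin{lem}\label{lem:hallP}
Let $\Sigma$ be a set of indices of length $n$, all of whose entries lie in $\{2,3,4\}$. Then $S=\sum_{I\in\Sigma}U_Ie\subset P_n$ has dimension at least $\#\Sigma$.
\end{lem}
\begin{pf}
We use induction on $n$, the case $n=0$ being clear. If $I'\leq I$ entry by entry, then $U_{I'}\subset U_I$. So we may assume that $\Sigma$ is non-empty, and closed under passing to smaller indices with entries in $\{2,3,4\}$.

Let $\Sigma'=\{I'\mid(4,I')\in\Sigma\}$. The other members of $\Sigma$ consist of $b$ entries 3 followed by $n-b$ entries~2, where $b$ runs through an interval $0\leq b\leq j$. Thus
$$\#\Sigma=\#\Sigma'+j+1\,.$$
By the last statement of Corollary~\ref{cor:plane}, $U_2$ annihilates no non-zero homogeneous element of $P$. So we can choose $0\neq m\in U_2^{n-j}e$. Put $T=\sum_{I'\in\Sigma'}U_{I'}e\subset P_{n-1}$. Then $\dim T\geq\#\Sigma'$ by induction, and
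$$S\supset VT+U_3^jm\,.$$

If $j=0$, then $\Sigma'$ is empty, because $(3,2,\ldots,2)\leq(4,I')$ for every $I'$. In this case $m\in S$ proves the claim.

If $j\geq1$, put $T'=T+A_{j-1}m$, and choose $\ell$ as in Corollary~\ref{cor:point}, for $U=U_3$. Then
$$VT'=VT+U_3^jm+\ell A_{j-1}m\subset S+\ell T'\,.$$
As $\ell T\subset S$, this implies that $\dim VT'\leq\dim S+\dim T'-\dim T$. On the other hand, $\dim VT'\geq\dim T'+j+1$, by Corollary~\ref{cor:plane}. Hence $\dim S\geq\dim T+j+1\geq\#\Sigma$.
\end{pf}

\paragraph{Proof of Proposition~\ref{prop:hall}.}
Filter $A_n$ by the subspaces $A_{n-c}\,x^c$. Since $A$ is a domain, the $c$-th quotient is $P_{n-c}$. If $I$ has exactly $c$ entries equal to~1, and $I'$ is obtained by deleting them, then $U_I=U_{I'}x^c$. This subspace contributes $U_{I'}e$ to the $c$-th quotient. Apply Lemma~\ref{lem:hallP} for each $c$, and add.\qed

\section{The case of equality}\label{sec:eq}

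Here $d\leq4$ again. Propositions~\ref{prop:equal} and~\ref{prop:list} remain to be proved. We may use Proposition~\ref{prop:hall} and its consequence (\ref{eq:pos}).

\subsection{Reduction to degree 2}

\begin{lem}\label{lem:mono}
We have $\eps_n(p)\geq\eps_{n-1}(p-\lambda_1)$.
\end{lem}
\begin{pf}
Let $s'$ be the number of indices $I$ of length $n$ which have $\lambda_I\geq p$ and no entry~1. Then $s_n(p)=s_{n-1}(p-\lambda_1)+s'$. Apply Proposition~\ref{prop:hall} to these indices, together with all those ending in~1. The latter are $\dim A_{n-1}$ in number, and have $U_I\subset A_{n-1}x_1$. So the image of $J_n^{(p)}$ in $A_n/A_{n-1}x_1$ has dimension at least $s'$. The kernel of this projection contains $J_{n-1}^{(p-\lambda_1)}x_1$.
\end{pf}

To prove Proposition~\ref{prop:equal}, we may therefore assume that $\eps_2$ vanishes identically. Trivial filtrations need no argument. After normalizing the weights, the following cases remain:
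\begin{items}
\item no weight occurs more than twice,
\item the weights are $(1,0,0,0)$,
\item the weights are $(1,1,1,0)$.
\end{items}

\subsection{Case: no weight occurs more than twice}

Let $B=\bigoplus_{n,p}B_n^{(p)}$, with $B_n^{(p)}=J_n^{(p)}/J_n^{(p+1)}$, be the central fibre of the test configuration. It is generated by the spaces $V_\mu=B_1^{(\mu)}$. By Proposition~\ref{prop:hall} and our assumption, $J_2^{(p)}=\sum_{\lambda_I\geq p}U_I$. Therefore
\begin{equation}\label{eq:ordered}
B_2^{(p)}=\sum_{\mu\leq\mu',\ \mu+\mu'=p}V_\mu V_{\mu'}\,.
\end{equation}

\begin{lem}
There is a basis $y_1,\ldots,y_d$ of $B_1$, with $y_i\in V_{\lambda_i}$, such that for $i<j$ the product $y_iy_j$ is a linear combination of products $y_ly_m$ with $m<j$.
\end{lem}
\begin{pf}
If $\lambda_i>\lambda_j$, this holds for every choice of basis. Indeed, in (\ref{eq:ordered}) we have $\mu'\geq\frac12(\lambda_i+\lambda_j)>\lambda_j$.

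Suppose that $\lambda_i=\lambda_{i+1}=\nu$. Let $D\subset B_2^{(2\nu)}$ be the sum of the terms of (\ref{eq:ordered}) with $\mu<\nu<\mu'$. Let $\delta$ be the number of indices of length~2 and weight $2\nu$ which involve two different weights. Then $\dim D\leq\delta$, and $\dim B_2^{(2\nu)}=\delta+3$.

Given $0\neq y\in V_\nu$, we may choose the basis of $V$ so that $x_i$ represents $y$. Apply Proposition~\ref{prop:hall} to the $\delta$ indices just mentioned, the index $(i,i)$, and all indices of weight larger than $2\nu$. We find that $\dim(D+\kk y^2)\geq\delta+1$. So $\dim D=\delta$, and $y^2\notin D$. Consequently, the kernel of the surjection
$$V_\nu\otimes V_\nu\longrightarrow B_2^{(2\nu)}/D$$
is spanned by a single tensor $f$, which is not of the form $y\otimes y$.

If $f$ has rank~1, we choose the basis of $V_\nu$ so that $f=y_i\otimes y_{i+1}$. If $f$ has rank~2, we use an isotropic vector of $f$, viewed as a bilinear form on $V_\nu^\ast$, to choose the basis so that $y_{i+1}\otimes y_{i+1}$ does not occur in $f$. Then $y_i\otimes y_{i+1}$ does occur. In either case, $y_iy_{i+1}\in\kk\, y_{i+1}y_i+\kk\, y_i^2+D$, as required.
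\end{pf}

Order the words of length $n$ in the $y_i$ lexicographically, reading from the right. By the lemma, a word containing a factor $y_iy_j$ with $i<j$ is a linear combination of smaller words. So $B_n$ is spanned by the words $y_{i_1}\ldots y_{i_n}$ with $i_1\geq\ldots\geq i_n$. There are $\dim B_n$ of these, so they form a basis. Counting them by weight gives $\eps_n=0$.

\subsection{Case: weights \tpdf{$(1,0,0,0)$}{(1,0,0,0)}}\label{sec:normal}

The space $J_2^{(1)}=x_1V+Vx_1$ has dimension $s_2(1)=4$. Hence $x_1V=Vx_1$, and $x_1$ is normal. For $0\leq p\leq n$ we get $J_n^{(p)}=A_{n-p}\,x_1^p$, which has dimension $s_n(p)$.

\subsection{Case: weights \tpdf{$(1,1,1,0)$}{(1,1,1,0)}}

Put $U=U_3$ and $z=x_4$. Our assumption says that $\dim U^2=6$ and $\dim(UV+VU)=9$. Proposition~\ref{prop:hall}, applied to $A$ and to its opposite, shows that $VU$ and $UV$ have dimension at least~9. So
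$$VU=UV=U^2\oplus Uz\,.$$
Hence there are linear maps $\sigma:U\to U$ and $\delta:U\to U\otimes U$ such that
\begin{equation}\label{eq:ore}
zu=\sigma(u)z+\delta(u)
\end{equation}
in $A$, for all $u\in U$. The space $R'=R\cap(U\otimes U)$ has dimension~3, and $R$ is spanned by $R'$ and the relations (\ref{eq:ore}). Let $C=T(U)/\langle R'\rangle$.

\begin{lem}
We have $\dim C_3\leq10$.
\end{lem}
\begin{pf}
We have $\dim C_3=9+\dim\big((U\otimes R')\cap(R'\otimes U)\big)$. In the notation of (\ref{eq:K}), $R'$ is contained in the degree~2 part of $K_U$. This defines a homomorphism $A(-2)\otimes R'\to K_U$, injective in degree~2. Its kernel $L$ satisfies $(U\otimes R')\cap(R'\otimes U)\subset L_3$.

By Lemma~\ref{lem:rankone}, a submodule of $K_U$ of rank~1 has dimension at most~1 in degree~2. So the image of our homomorphism has rank~2, and $L$ has rank~1. Using the same lemma again, $\deg L\leq-3$ and $\dim L_3\leq1$.
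\end{pf}

By (\ref{eq:ore}), we have $A_3=U^3+U^2z+Uz^2+\kk z^3$. Since $\dim A_3=20$, the lemma shows that this sum is direct, and that $C_3=U^3$.

Extend $\sigma$ to an endomorphism of $T(U)$, and $\delta$ to a $\sigma$-derivation. Then (\ref{eq:ore}) holds for all $u\in T(U)$. For $f\in R'$ it gives $\sigma(f)z+\delta(f)=0$ in $A_3$. Therefore $\sigma(f)$ vanishes in $C_2=U^2$, and $\delta(f)$ vanishes in $C_3$. So $\sigma$ and $\delta$ descend to $C$. The Ore extension $C[z;\sigma,\delta]$ has the same presentation as $A$, and hence $A=\bigoplus_iCz^i$.

It follows that $C$ has Hilbert series $(1-t)^{-3}$, and that
$$J_n^{(p)}=\bigoplus_{j\geq p}C_j\,z^{n-j}$$
has dimension $s_n(p)$. This completes the proof of Proposition~\ref{prop:equal}.\qed

\subsection{Reduction of weights}\label{sec:list}

Let $\Phi^p\subset V\otimes V$ be spanned by the $x_k\otimes x_l$ with $\lambda_k+\lambda_l\geq p$. Since $J_2^{(p)}=\Phi^p/(R\cap\Phi^p)$, we have
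$$\eps_2(p)=\#\{i<j\mid\lambda_i+\lambda_j\geq p\}-\dim(R\cap\Phi^p)\,.$$
In view of (\ref{eq:futaki}) and (\ref{eq:pos}), a filtration is neutral if and only if $R$ has a basis $(f_{ij})_{i<j}$ such that
\begin{equation}\label{eq:neutral}
\text{$f_{ij}$ involves only tensors $x_k\otimes x_l$ with $\lambda_k+\lambda_l\geq\lambda_i+\lambda_j$\,.}
\end{equation}

\paragraph{Proof of Proposition~\ref{prop:list}.}
Fix a non-trivial neutral filtration and a basis $(f_{ij})$ as above. We show that the same bases $(x_i)$ and $(f_{ij})$ satisfy (\ref{eq:neutral}) for one of the listed weight vectors. For $d\leq2$ there is nothing to prove. Put $a=\lambda_1-\lambda_2$ and $b=\lambda_2-\lambda_3$.

Let $d=3$. If $a>b$, then $\lambda_1+\lambda_3>2\lambda_2$, so all tensors in $f_{12}$ and $f_{13}$ contain $x_1$, and we can take $(1,0,0)$. Otherwise $b>0$. Then $f_{12}\in U_2\otimes U_2$, no relation involves $x_3\otimes x_3$, and we can take $(1,1,0)$.

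Let $d=4$, and put $c=\lambda_3-\lambda_4$.
\begin{items}
\item If $a>b+c$, then $\lambda_1+\lambda_4>2\lambda_2$. So all tensors in $f_{12}$, $f_{13}$, $f_{14}$ contain $x_1$. Take $(1,0,0,0)$.
\item If $b>c$, then $\lambda_2>\lambda_3$ and $\lambda_2+\lambda_4>2\lambda_3$. So $f_{12}\in U_2\otimes U_2$, and only $f_{34}$ can involve a tensor formed from $x_3$ and $x_4$ alone. Take $(1,1,0,0)$.
\item If $c>a$, then $\lambda_2+\lambda_3>\lambda_1+\lambda_4$ and $\lambda_3>\lambda_4$. So $f_{12},f_{13},f_{23}\in U_3\otimes U_3$, and no relation involves $x_4\otimes x_4$. Take $(1,1,1,0)$.
\end{items}
In the remaining cases $b\leq c\leq a\leq b+c$, and $c>0$, because the filtration is non-trivial. If $a=b$, then $a=b=c$, and the weights can be normalized to $(3,2,1,0)$. If $a>b$, then
\begin{gather*}
\lambda_1+\lambda_3>\max(2\lambda_2,\lambda_1+\lambda_4)\,,\\
\min(\lambda_1+\lambda_4,\lambda_2+\lambda_3)>\lambda_2+\lambda_4\,,\qquad\lambda_3+\lambda_4>2\lambda_4\,.
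\end{gather*}
With respect to the weights $(2,1,1,0)$, these inequalities show that all tensors in $f_{12},f_{13}$ have weight at least~3, those in $f_{14},f_{23}$ at least~2, and those in $f_{24},f_{34}$ at least~1. This is (\ref{eq:neutral}).\qed

\paragraph{Proof of Corollary~\ref{cor:generic}.}
If $A$ is not stable, it has a neutral filtration with one of the five weight vectors. For $(1,0,0,0)$, the element $x_1$ is normal, by Section~\ref{sec:normal}. For $(1,1,0,0)$, the algebra $A/\langle U_2\rangle$ has two generators and at most one relation. This relation has an isotropic vector, which gives a surjection onto $\kk[z]$. In the other three cases no relation involves $x_4\otimes x_4$, so $A/\langle U_3\rangle\cong\kk[z]$.\qed

\section{Other regular algebras}\label{sec:further}

\subsection{Other Hilbert series}

The assumption on the Hilbert series cannot be omitted. Let $A$ be the enveloping algebra of the Heisenberg Lie algebra on $x$ and $y$, with a central variable $z$ of degree~1 adjoined. This algebra is generated in degree~1, and is noetherian, Auslander regular and Cohen-Macaulay of global dimension~4. The monomials $x^ay^bz^c[x,y]^e$ with $a+b+c+2e=n$ form a basis of $A_n$.

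Give $z$ weight~1, and $x,y$ weight~0. Then $w(n)$ is the sum of $c$ over this basis. By the symmetry in $a,b,c$, it is also the sum of $\frac13(n-2e)$. Hence $F(n)<\frac13=F(1)$, for all $n\geq2$, and $A$ is not $q$-semi-stable for any $q\geq2$.

\subsection{Higher dimensions}

The proofs of Lemma~\ref{lem:bog} and Proposition~\ref{prop:growth} depend on free resolutions having length at most~4, and we have not been able to extend them to $d\geq5$. For one class of algebras, a direct argument works in all dimensions.

Assume that the characteristic is not~2. Let $V$ and $Y$ be vector spaces of the same dimension $d$, and let $\phi:V\to Y$ be a quadratic map which vanishes only at~$0$. The {\em graded Clifford algebra }of $\phi$ is
$$A=\big(T(V)\otimes\Sym Y\big)\big/\big\langle v^2-\phi(v)\mid v\in V\big\rangle\,,$$
with $Y$ in degree~2. These algebras are well known to be regular \cite{AL}, \cite{LB}. Following \cite{FI}, we call $\phi$ {\em decomposable }if there are a subspace $0\neq U\subsetneq V$ and $\dim V/U$ independent linear forms on $Y$ whose composites with $\phi$ factor through $V/U$.

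\begin{prop}
The conclusions of Theorem~\ref{thm:ss}, and the equivalence of (i), (ii), (iii) in Theorem~\ref{thm:st}, hold for the graded Clifford algebra of $\phi$, for every $d$. This algebra is stable if and only if $\phi$ is not decomposable.
\end{prop}
\begin{pf}
Fix a filtration and a flag $(U_i)$ as before. Any $i-1$ quadrics in $i$ variables have a non-trivial common zero, so $\phi(U_i)$ spans a space of dimension at least $i$. We can therefore choose $x_i\in U_i\setminus U_{i-1}$ successively, such that the $x_i^2=\phi(x_i)$ form a basis of $Y$. As a Clifford algebra over $\Sym Y$, the algebra $A$ is free on the ordered square-free monomials in the $x_i$. So the ordered monomials $x_d^{a_d}\ldots x_1^{a_1}$ form a basis of $A$ over $\kk$. This proves that $\eps_n\geq0$.

Write $x_ix_j+x_jx_i=\sum_kc_{ij}^kx_k^2$, and consider the condition
\begin{equation}\label{eq:cliff}
c_{ij}^k=0\qquad\text{whenever}\qquad2\lambda_k<\lambda_i+\lambda_j\,.
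\end{equation}
If it holds, then reordering a word never lowers its weight, and all $\eps_n$ vanish. If it fails for $i,j,k$, then for $n\geq2$ the element $(x_ix_j+x_jx_i)x_1^{n-2}$ lies in $J_n^{(p)}$, where $p=\lambda_i+\lambda_j+(n-2)\lambda_1$. It involves the basis element $x_k^2x_1^{n-2}$, whose weight is less than $p$. So $\eps_n(p)>0$. This proves the first statement.

If (\ref{eq:cliff}) holds for a non-trivial filtration, let $U$ be spanned by the $x_i$ with $\lambda_i>\lambda_d$. For each $k$ with $\lambda_k=\lambda_d$, the coefficient of $x_k^2$ in $\phi$ factors through $V/U$. So $\phi$ is decomposable.

Conversely, suppose that $\phi$ is decomposable with respect to $U$, and consider the filtration $V\supset U\supset0$. The common kernel of the given linear forms has dimension $\dim U$, and contains $uv+vu$ for all $u\in U$, $v\in V$. So it is spanned by the $x_k^2$ with $x_k\in U$, and (\ref{eq:cliff}) holds.
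\end{pf}

\end{document}
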